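\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\title{Model-free sure screening without marginal signals\\ under arbitrary dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sure screening theorems usually assume that the active variables are visible marginally, that a regression model is correct, or that the joint distribution is strongly faithful. We show that none of these assumptions is needed when the design is generic. Take any distribution of $p$ covariates and perturb it slightly at random. If a conditional quantile depends on a bounded number of covariates, through interactions of any form, then a bounded number of rounds of marginal screening on residuals retains all of them. The active set can then be recovered exactly, from $O(\log p)$ observations and in $O(p\log p)$ operations. Nothing is assumed about the dependence among the covariates or the moments of the response, and the other quantiles may depend on every covariate. A second procedure has explicit guarantees for growing complexity: it captures effects of order $k$ from $2^{O(k)}\log p$ observations and retains $2^{O(k)}$ variables. For fast statistical query procedures, neither the perturbation nor the exponential dependence on $k$ can be removed. The results extend the smoothed analysis of variable selection from product distributions and sparse Markov random fields to arbitrary designs.
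\end{abstract}

\noindent\textit{Keywords:} Faithfulness, feature screening, high dimension, interactions, juntas, quantile regression, smoothed analysis.

\section{Introduction}

We study variable screening when the number $p$ of covariates may be exponentially large in the sample size $n$. A screening procedure should be fast, and it should return a short list that contains every active variable. The last requirement is the sure screening property. This paper asks whether it can be guaranteed without a model, and without assuming that the active variables can be seen one at a time.

Fan and Lv (2008) established the property for correlation ranking in linear models, and Fan, Feng and Song (2011) treated additive models. Zhu et al.\ (2011) and Li, Zhong and Zhu (2012) developed model-free rankings. He, Wang and Hong (2013) let the active set vary with the quantile level, which accommodates heteroscedasticity, heavy tails and censoring. In all of this work, each active variable must have a marginal signal. He, Wang and Hong (2013, Section 7.2) identify the loss of variables that matter only jointly as a weakness of the whole approach, and they suggest removing the effect of the top variable and screening again. Dependence causes a second difficulty: their bound on the length of the list involves the largest eigenvalue of a design matrix, which can be of order $p$.

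Fan and Lv (2008) asked whether greedy methods such as matching pursuit have the sure screening property. Positive results for iterative methods are known in linear models under eigenvalue conditions [Wang (2009), Zhang, Jiang and Lan (2018)]. Model-free stepwise procedures were proposed by Azadkia and Chatterjee (2021) and, for the conditional mean, by Chatterjee, Niu and Bhattacharya (2026). The guarantee of Azadkia and Chatterjee assumes that every insufficient set of variables can be improved by a definite amount by adding a single variable. This is a form of strong faithfulness. Ordinary faithfulness holds for almost all parameter values [Meek (1995), B\"uhlmann, Kalisch and Maathuis (2010)], but its strong form can fail on a large part of the parameter space [Uhler et al.\ (2013)].

Some assumption is unavoidable. The problem includes that of learning a \emph{junta}, a Boolean function of $s$ unknown coordinates. For this task, statistical query algorithms need $p^{\Omega(s)}$ time [Blum et al.\ (1994)], and Vardi (2026) rules out all polynomial-time algorithms under a lattice assumption, already for slowly growing $s$. Smoothed analysis [Spielman and Teng (2004)] asks whether such hard instances survive a small random perturbation. For independent covariates they do not; see Mossel, O'Donnell and Servedio (2004), Kalai and Teng (2008), and Cornacchia, Mikulincer and Mossel (2025). Kalai, Samorodnitsky and Teng (2009) asked what happens beyond product distributions. The closest earlier result is that of Chandrasekaran and Klivans (2025). They learn juntas under a Markov random field with a random external field, at a cost exponential in $s$ and in the degree of the dependency graph. The graph must be known or learned first.

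We show that no structure is needed in the design. Our main results are the following.
\begin{itemize}
\item After an arbitrarily small random perturbation of \emph{any} design, marginal screening iterated on residuals retains every variable with an effect of bounded order. The number of iterations does not depend on $p$, and $\log p=o(n)$ suffices (Theorem~\ref{thm:greedy}). The same holds under a random external field, with a condition on the active covariates only.
\item A second procedure handles effects of order $k$ with $2^{O(k)}\log p$ observations and a list of length $2^{O(k)}$, again for any design (Theorem~\ref{thm:score}).
\item A quantile-specific active set of bounded size can be recovered exactly from the optimal order of $\log p$ observations, in time linear in the size of the data (Theorem~\ref{thm:exact}).
\end{itemize}

The main difficulty is adaptivity. It is easy to make one fixed covariance nonzero by perturbation. Under dependence, however, almost all inactive variables may have stronger marginal signals than the active ones, so their effects must be removed. The adjustment is chosen after the perturbation is drawn, and it might cancel the signal that the perturbation created. There are too many possible adjustments for a union bound. For the first procedure, we show that the best additive prediction risk is close to a holomorphic function of the perturbation, with bounds that do not depend on the design. For the second, we construct an adjustment whose distribution is unaffected by a part of the perturbation that moves the signal.

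Section~\ref{sec:frame} describes the framework and the two procedures, and Section~\ref{sec:theory} states their properties. Section~\ref{sec:surv} treats censored responses. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:disc} discusses lower bounds and limitations. All proofs are in Section~\ref{sec:proofs}.

\section{Model-free feature screening for generic designs}\label{sec:frame}

\subsection{A general framework}

We observe a real response $Y$ and covariates $X=(X_1,\ldots,X_p)\in\cX^p$, where $p\ge2$. The set $\cX$ is divided into cells $I_1,\ldots,I_m$, $m\ge2$. For continuous covariates, $\cX=[0,1]$ and the cells are intervals of equal length. For categorical covariates, the cells are the $m$ levels. Let $\pi_l$ be the uniform distribution on $I_l$, and write $\xi_{jl}(x)=I(x_j\in I_l)$.

Let $F(t|x)=P(Y\le t|X=x)$. For a level $\alpha\in(0,1)$, let $q(x)$ be the $\alpha$th quantile of $F(\cdot|x)$. Following He, Wang and Hong (2013), the active set at this level is
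\[
M_\alpha=\{j: q(x)\text{ depends on }x_j\}.
\]

Fix $F$, a distribution $P_0$ on $\cX^p$ and a number $\eps\in(0,1]$. The design is obtained from $P_0$ in one of two ways.

\smallskip\noindent
\textit{Random replacement.} Draw $\omega_{jl}$, $j\le p$, $l\le m$, independently and uniformly from $[0,\eps/m]$, and put $|\omega_j|=\sum_l\omega_{jl}$. To generate $X$, draw $U\sim P_0$. Independently for each $j$, set $X_j=U_j$ with probability $1-|\omega_j|$, and draw $X_j$ from $\pi_l$ with probability $\omega_{jl}$.

\smallskip\noindent
\textit{Random tilting.} Draw $\theta_{jl}$ independently and uniformly from $[-\eps,\eps]$. The distribution of $X$ is proportional to $\exp\{\sum_{j,l}\theta_{jl}\xi_{jl}(x)\}P_0(dx)$.

\smallskip
In both cases the parameter $\omega$ or $\theta$ is drawn once and is not observed. Given its value, the data are $n$ independent copies of $(X,Y)$, with $Y\sim F(\cdot|X)$. Neither $P_0$ nor $F$ is known. Replacement changes each entry with probability at most $\eps$. For independent binary covariates it shifts each mean at random, as in Kalai and Teng (2008). Tilting moves the margins and preserves all conditional odds ratios between covariates. Up to the choice of the distribution of $\theta$, it is the perturbation used by Chandrasekaran and Klivans (2025).

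Probabilities in our theorems refer to the perturbation, the sample and any auxiliary randomization. By Markov's inequality, a failure probability of $\gamma$ means that, outside a fraction $\sqrt\gamma$ of the perturbed designs, the procedure fails with probability at most $\sqrt\gamma$.

\subsection{Ranking by iterated marginal utility}\label{sec:greedy}

Let $V=v(Y)$, where $v$ takes values in $[0,1]$. The main example is $V=I(Y\le t)$. Write $\|\cdot\|_n$ for the empirical $L_2$ norm. Start with the residual $V$ and repeat the following step.
\begin{quote}
For each $j$, let $\widehat f_j$ be the step function of $X_j$ that equals the average residual on each cell, and zero on empty cells. Pick a $j$ that maximizes $\|\widehat f_j\|_n^2$, and subtract $\widehat f_j$ from the residual.
\end{quote}
A variable may be picked more than once. Let $\widehat M_K(V)$ be the set of variables picked in the first $K$ steps. For fixed $m$, each step costs $O(np)$ operations.

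This procedure is not new. The utility is that of Fan, Feng and Song (2011) with piecewise constant splines, and the iteration is componentwise $L_2$ boosting [B\"uhlmann (2006)]. It fits only an additive model. We shall see that it nevertheless finds variables that act only through interactions.

\subsection{Ranking by residual scores}\label{sec:score}

The second procedure has parameters $\eta,\gamma\in(0,1]$. Put $\lambda=\eta^2/6$ and $T=\lfloor\lambda^{-2}\rfloor+1$. Split the sample into $T+1$ batches, each containing $n_0=\lfloor n/(2T+2)\rfloor$ pairs of observations. Let $\mathbb P_r$ denote the average over batch $r$. For each $l=1,\ldots,m$, run the following three steps.

\smallskip\noindent
\textit{Step 1: differencing.} From each pair $(X,Y),(X',Y')$ form $Z\in\{-1,1\}^p$. Set $Z_j=\xi_{jl}(X)-\xi_{jl}(X')$ if this difference is nonzero, and let $Z_j$ be an independent fair sign otherwise.

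\smallskip\noindent
\textit{Step 2: removing shared variation.} Start with all indices in a pool and with functions $g_j\equiv0$. Throughout, write $R_j=Z_j-g_j(Z)$. In round $r=1,\ldots,T$, each index in the pool independently becomes a \emph{reference} with probability $\gamma/T$ and leaves the pool. For each remaining $j$, look for a reference $i$ of this round with $|\mathbb P_rR_jR_i|\ge2\lambda$. If there is one, take the smallest such $i$ and replace $g_j$ by
\[
g_j+\lambda\operatorname{sign}(\mathbb P_rR_jR_i)R_i,\quad\text{truncated to }[-1,1].
\]
If there is none, $j$ is \emph{settled} and leaves the pool.

\smallskip\noindent
\textit{Step 3: thresholding.} Retain a settled $j$ if $\sup_t|\mathbb P_{T+1}I(Y\le t)R_j|\ge3\eta$, where $Y$ is the first response in each pair.

\smallskip
Let $\widetilde M$ be the set of variables retained in at least one of the $m$ runs. Residual scores are familiar from nodewise regression [Zhang and Zhang (2014)], and Step 2 is an energy decrement scheme in the style of Frieze and Kannan (1999). Step 2 does not try to estimate the conditional mean of $Z_j$ given the other coordinates. It only ensures that few residuals can be correlated with any one response.

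\section{Theoretical properties}\label{sec:theory}

\subsection{Preliminaries}

Our conditions for the quantile problem concern only the conditional distribution of the response.
\begin{itemize}
\item[(C1)] $|M_\alpha|\le s$ and $|q|\le b$. For continuous covariates, $|q(x)-q(x')|\le L_0\|x-x'\|_\infty$, and $m\ge4L_0/\Delta$ with $\Delta$ as in (C2).
\item[(C2)] For each $j\in M_\alpha$ there are points $x,x'$, differing only in coordinate $j$, with $|q(x)-q(x')|\ge\Delta>0$.
\item[(C3)] For every $x$, $F(\cdot|x)$ has a density of at least $c_0>0$ on $[q(x)-\Delta,q(x)+\Delta]$.
\end{itemize}
Condition (C2) says only that an active variable matters for some value of the other variables. It gives no marginal signal. Condition (C3) is the usual local condition in quantile regression, and it allows arbitrarily heavy tails.

Under random replacement we can work with a more general notion. Let $f(x)=\E(V|X=x)$. Given $j$, a set $A\not\ni j$, and cell labels $a=(a_i)_{i\in A}$ and $l$, let $X^{a,l}$ be obtained from $X$ by independently redrawing $X_i$ from $\pi_{a_i}$ for $i\in A$ and $X_j$ from $\pi_l$. For $0<\kappa\le1$, we say that $j$ has an \emph{effect of order $k$ and size $\kappa$} on $V$ if there is a set $A$ with $|A|\le k-1$ such that, for every value of $\omega$,
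\begin{equation}\label{eq:effect}
\max_{a,l,l'}\bigl|\E_\omega f(X^{a,l})-\E_\omega f(X^{a,l'})\bigr|\ge\kappa .
\end{equation}
Here $\E_\omega$ is the expectation given $\omega$. Let $M_V(k,\kappa)$ be the set of such $j$. In words, once $k-1$ other covariates are held in suitable cells, moving $X_j$ changes the mean of $V$. The function $f$ may depend on all $p$ covariates.

Let $\cT$ be the grid $\{-b+i\Delta/4:i=0,1,\ldots\}\cap[-b,b]$.

\begin{lemma}\label{lem:quant}
Under \textup{(C1)--(C3)}, every $j\in M_\alpha$ belongs to $M_V(s,c_0\Delta/4)$ with $V=I(Y\le t)$ for some $t\in\cT$.
\end{lemma}

Tilting does not separate an active variable from an exact copy of it, so under tilting we need an identifiability condition. We use the following two conditions.
\begin{itemize}
\item[(C4)] The function $f$ depends only on the coordinates in a set $S$ with $|S|\le k$. For some $\Lambda\ge1$, all $i\in S$ and all $l,l'$, almost surely
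\[
P_0(X_i\in I_l|X_{-i})\le\Lambda P_0(X_i\in I_{l'}|X_{-i}).
\]
\item[(C5)] $|f(x)-f(x')|\le\kappa/(8\sqrt\Lambda)$ whenever $x_i$ and $x_i'$ lie in the same cell for all $i\in S$.
\end{itemize}
Condition (C4) imposes no graph structure and does not restrict the joint distribution of the inactive covariates. Condition (C5) is automatic for categorical covariates. It holds for Lipschitz $f$ when the cells are small enough.

\subsection{Sure screening property}

\begin{theorem}[Iterated marginal ranking]\label{thm:greedy}
Fix $k,m,\kappa,\eps,\Lambda$ and $\gamma>0$. There are constants $K$ and $C$, depending only on these numbers, such that
\[
P\bigl(j\in\widehat M_K(V)\bigr)\ge1-\gamma\qquad\text{whenever }n\ge C\log p,
\]
in each of the following cases:
\begin{enumerate}
\item[(1)] under random replacement, for every $P_0$, every $F$ and every $j\in M_V(k,\kappa)$;
\item[(2)] under random tilting, for every $P_0$ and $F$ satisfying \textup{(C4)} and \textup{(C5)}, and every $j$ such that $|f(x)-f(x')|\ge\kappa$ for some $x,x'$ differing only in coordinate $j$.
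\end{enumerate}
\end{theorem}

\begin{remark}
Assume (C1)--(C3) with fixed constants, and random replacement. Let $\widehat M$ be the union of the sets $\widehat M_{K_n}(I(Y\le t))$, $t\in\cT$. If $K_n\to\infty$, however slowly, and $\log p=o(n)$, then Lemma~\ref{lem:quant} and Theorem~\ref{thm:greedy} give
\[
P(M_\alpha\subset\widehat M)\to1\quad\text{uniformly in }P_0,\qquad|\widehat M|\le|\cT|K_n .
\]
\end{remark}

The constants in Theorem~\ref{thm:greedy} come from a compactness argument. The next theorem is explicit, so all of its parameters may vary with $n$.

\begin{theorem}[Residual scores]\label{thm:score}
Consider random replacement. Let $k\ge1$ and $\kappa,\gamma\in(0,1]$, and set
\[
\eta=\kappa\gamma^2\Bigl(\frac{\eps}{24m}\Bigr)^{k+1}.
\]
There is an absolute constant $C$ such that, if $n\ge C\eta^{-8}\log(p/\eta)$, then for every $P_0$ and every $F$:
\begin{enumerate}
\item[(1)] $P(j\in\widetilde M)\ge1-3\gamma$ whenever $j\in M_{v(Y)}(k,\kappa)$ for some monotone $v:\R\to[0,1]$;
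\item[(2)] $P(|\widetilde M|\le5\eta^{-12})\ge1-2\gamma$;
\item[(3)] after one sort of the responses, the procedure takes $O\{mnp(p+\eta^{-4})\}$ operations.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that (C1)--(C3) hold with $s=o(\log n)$ and the other constants fixed, and that $\log p\le n^{1-c}$ for some $c>0$. Taking $k=s$ and $\gamma=1/(s\log n)$, we find that with probability tending to one $\widetilde M$ contains $M_\alpha$ and has $n^{o(1)}$ elements. For fixed $k$, both $\kappa$ and $\eps$ may instead tend to zero as small powers of $1/n$. The procedure does not use $\alpha$, so one list serves all quantile levels.
\end{remark}

\subsection{Controlling false discovery}

The lengths of both lists are bounded independently of $p$ and of the eigenvalues of the design. An exhaustive search within the list is therefore affordable, and it removes the remaining inactive variables.

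\begin{theorem}[Exact recovery]\label{thm:exact}
Assume \textup{(C1)--(C3)} and random replacement. For every $\gamma\in(0,1)$ there are a constant $C$ and a procedure, both depending only on $(s,m,b,L_0,\Delta,c_0,\alpha,\eps,\gamma)$, with the following property. For every $P_0$, the procedure uses at most $C\log p$ observations and $Cp\log p$ operations, and it returns exactly $M_\alpha$ with probability at least $1-\gamma$.
\end{theorem}

For juntas, Theorem~\ref{thm:score} gives an explicit bound.

\begin{corollary}\label{cor:junta}
Let the covariates be binary, and let $Y$ be any Boolean function of at most $s$ of them. Fix $\eps$ and $\delta>0$. Under random replacement from any $P_0$, a predictor with error probability at most $\delta$ can be found with probability at least $1-\delta$, from $2^{O(s)}\log p$ observations and in time $2^{O(s)}p^2\log p+2^{O(s^2)}$.
\end{corollary}

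This time is polynomial for $s=O(\sqrt{\log p})$. Without the perturbation, polynomial time is impossible for such $s$ if the learning with errors problem is exponentially hard [Vardi (2026)].

\section{Screening in survival analysis}\label{sec:surv}

Suppose that we observe $Y^*=\min(Y,T_c)$, where the censoring time $T_c$ is independent of $(X,Y)$ and has survival function $G$. He, Wang and Hong (2013) weight their marginal regressions by a Kaplan--Meier estimate of $G$. Our procedures can be applied to $Y^*$ directly.

\begin{theorem}\label{thm:surv}
Assume \textup{(C1)--(C3)}, random replacement and $G(b)>0$. Run the two procedures with $Y^*$ in place of $Y$, and let $k=s$ and $\kappa=G(b)c_0\Delta/4$. Then every $j\in M_\alpha$ satisfies the conclusion of Theorem~\ref{thm:greedy}, with $V=I(Y^*\le t)$ for some $t\in\cT$, and the conclusion of Theorem~\ref{thm:score}(1). The bounds on list length and running time also hold.
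\end{theorem}

\section{Examples}\label{sec:ex}

\begin{example}[Marginal ranking still fails]
Let $U_1,U_2$ be independent fair signs, let $U_3=\cdots=U_p=U_1U_2$, and let $Y=X_1X_2$. Under replacement, the covariance of $Y$ with $X_j$ is $O(\eps)$ for $j\le2$ and $1-O(\eps)$ for $j\ge3$. For small $\eps$, correlation ranking thus puts the two active variables last, whatever the value of $\omega$. Theorems~\ref{thm:greedy} and~\ref{thm:score} apply with $k=2$ and $\kappa=1$.
\end{example}

\begin{example}[Dense heteroscedasticity]
Let $Y=q(X)+\sigma(X)e$, where $e$ is an independent Cauchy variable and $q$ satisfies (C1) and (C2). Let $\sigma$ be any function of all $p$ covariates that is bounded away from zero and infinity. Then (C3) holds at $\alpha=1/2$. Theorem~\ref{thm:exact} recovers the active set of the median, although no other quantile need be sparse.
\end{example}

\begin{example}[Many interactions without heredity]
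Let $X\in\{0,1\}^p$ and $Y\in[0,1]$. Suppose that $\E(Y|X)$ is a multilinear polynomial of degree at most $k$ in $s$ variables, whose nonzero coefficients have absolute value at least $\beta$. For an active $j$, take a monomial that contains $j$ and is maximal under inclusion, with index set $A\cup\{j\}$. Its coefficient is an alternating sum of the $2^{|A|}$ contrasts in (\ref{eq:effect}). Hence $j\in M_Y(k,2^{1-k}\beta)$. For fixed $k$ and $\eps$, Theorem~\ref{thm:score} with $\gamma$ of order $1/s$ retains all $s$ variables from $(s/\beta)^{O(1)}\log p$ observations. Up to logarithms its cost is quadratic in $p$, whereas there are of order $p^k$ candidate interactions.
\end{example}

\begin{example}[Dense and latent dependence]
The second part of (C4) holds for a Markov random field of any degree and interaction order, provided that the total interaction strength at each active site is bounded. It also holds when the covariates are independent given an arbitrary latent vector, with cell probabilities of the active covariates bounded away from zero. The dependency graph may be complete in both cases.
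\end{example}

\section{Discussions}\label{sec:disc}

\subsection{Lower bounds}

The factor $\log p$ is necessary. If $Y=X_J$ for binary covariates and a uniformly random index $J$, then the vector of responses takes at most $2^n$ values. A list of length $K$ therefore contains $J$ with probability at most $2^nK/p$.

We next consider computation. A statistical query procedure [Kearns (1998)] adaptively asks for expectations $\E\phi(X,Y)$ with $|\phi|\le1$, and receives each one up to an error of at most $\tau$. Sample averages correspond to $\tau$ of order $n^{-1/2}$. The following is the parity argument of Blum et al.\ (1994), adapted to perturbed designs.

\begin{proposition}\label{prop:sq}
Let $P_0$ be uniform on $\{-1,1\}^p$, perturbed in either way with $0\le\eps\le1/2$. Let $Y=\prod_{j\in S}X_j$ for a uniformly random set $S$ of size $s$. Suppose that a procedure makes at most $N$ queries with tolerance $\tau>0$, where $\tau\ge2(2\eps)^{s/2}$, and returns at most $p/2$ indices. Then there are valid answers for which its list contains $S$ with probability at most
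\[
2^{-s}+4N\tau^{-2}(s/p)^{s/2}.
\]
\end{proposition}

For $\eps=0$, such a procedure cannot even discard half of the variables at a cost of $p^{o(s)}$. For $\eps>0$, a fast procedure needs the precision of about $(2\eps)^{-s}$ observations. Within this class, the dependence $\eps^{-O(k)}$ in Theorem~\ref{thm:score} is thus optimal up to the constant in the exponent.

\subsection{Limitations and other issues}

The perturbation is an assumption about how the data arise, because the response reacts to the perturbed covariates. An analyst cannot create it by adding noise afterwards. Our results say that difficult designs are rare near every design, but they do not certify a given one. The proofs use the randomness of the perturbation only at the $k$ coordinates involved in an effect.

The constants in Theorem~\ref{thm:greedy} are not explicit, and the exponents in Theorem~\ref{thm:score} are large. We make no claim about performance at moderate sample sizes. Under tilting we require $f$ itself to be sparse, so that case does not cover dense heteroscedasticity.

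For juntas with $s$ of order $\log p$, our screening step takes polynomial time but the subsequent search does not. Chandrasekaran and Klivans (2025) reach this range for Markov random fields of logarithmic degree. We do not know whether it can be reached for arbitrary designs.

\section{Technical proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:quant}}

Take $x,x'$ from (C2) with $q(x')\ge q(x)+\Delta$, and choose $t\in\cT$ in $[q(x)+3\Delta/8,\,q(x)+5\Delta/8]$. Let $A=M_\alpha\setminus\{j\}$, let $a$ label the cells of $(x_i)_{i\in A}$, and let $x_j\in I_l$ and $x_j'\in I_{l'}$. By (C1), every $z$ with $z_i\in I_{a_i}$ for all $i\in A$ satisfies
\begin{equation}\label{eq:cells}
q(z)\le t-\Delta/8\ \text{ if }z_j\in I_l,\qquad q(z)\ge t+\Delta/8\ \text{ if }z_j\in I_{l'}.
\end{equation}
By (C3), $F(t|z)\ge\alpha+c_0\Delta/8$ in the first case and $F(t|z)\le\alpha-c_0\Delta/8$ in the second. This gives (\ref{eq:effect}).\qed

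\subsection{The additive risk as a function of the perturbation}

Fix $j$. Let $\cH_B$ be the class of functions $h=\sum_{i,l}\beta_{il}\xi_{il}$ with $\sum_{i,l}|\beta_{il}|\le B$. Let $\cH_B^-$ be the subclass in which $\beta_{jl}=0$ for all $l$. Let $\widehat h_r$ be the sum of the first $r$ fits in Section~\ref{sec:greedy}. The first lemma is a standard property of greedy fitting; the argument goes back to Jones (1987) and Zhang and Yu (2005).

\begin{lemma}\label{lem:boost}
For $B,\delta>0$, let $K=K(B,\delta)$ be the least integer with $\sum_{r=1}^K\delta^2/\{4(B+\sqrt r)^2\}>1$. Then $\widehat h_K\in\cH_{m2^K}$ and
\[
\|V-\widehat h_K\|_n^2\le\min_{h\in\cH_B}\|V-h\|_n^2+\delta .
\]
If $j\notin\widehat M_K(V)$, then $\widehat h_K\in\cH^-_{m2^K}$.
\end{lemma}

\begin{proof}
Let $e_r=V-\widehat h_r$. By induction $|e_r|\le2^r$ on the sample, so the $m$ coefficients of the $r$th fit are at most $2^{r-1}$ in absolute value. This proves the two membership claims.

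Let $a_r$ be the empirical norm of the $r$th fit. Each fit is an orthogonal projection, so $\|e_r\|_n^2=\|e_{r-1}\|_n^2-a_r^2$ and $\sum_ra_r^2\le1$. The greedy choice gives $|\langle e_{r-1},\phi\rangle_n|\le a_r\|\phi\|_n$ for every step function $\phi$ of one covariate. Hence, for $h\in\cH_B$,
\[
\|e_{r-1}\|_n^2-\|V-h\|_n^2\le2\langle e_{r-1},h-\widehat h_{r-1}\rangle_n\le2a_r\Bigl(B+\sum_{i<r}a_i\Bigr)\le2a_r(B+\sqrt r).
\]
If the risk bound failed, the left side would exceed $\delta$ for the minimizing $h$ and all $r\le K$. That would give $\sum_ra_r^2>1$.
\end{proof}

We treat the two perturbations together. Let $P_*$ be a distribution of $(X,V,J)$, where $V\in[0,1]$ and $J\in\{0,1\}^{k\times m}$ has at most one nonzero entry in each row. Write $\E_*$ for its expectation. For $\theta\in\R^{km}$ define
\[
w_\theta=\exp\Bigl(\sum_{i,l}\theta_{il}J_{il}\Bigr),\qquad L_\theta(h)=\E_*\bigl[w_\theta\{V-h(X)\}^2\bigr],
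\]
\[
\cL_B(\theta)=\min_{h\in\cH_B}L_\theta(h),\qquad\cL_B^-(\theta)=\min_{h\in\cH_B^-}L_\theta(h).
\]
Let $\Omega=\{\theta\in\mathbb C^{km}:\|\operatorname{Im}\theta\|_\infty<\pi/(3k)\}$. The next lemma continues a weighted least squares risk to complex weights. The same device is used for effective conductivities by Golden and Papanicolaou (1983). What matters here is that neither the domain nor the bound depends on the regressors or their number.

\begin{lemma}\label{lem:holo}
Let $h_1,\ldots,h_N$ be bounded real functions of $X$, and let $\zeta>0$. The function
\begin{equation}\label{eq:Phi}
\Phi(\theta)=\min_{c\in\R^N}\Bigl\{L_\theta\Bigl(\sum_ic_ih_i\Bigr)+\zeta\|c\|_2^2\Bigr\}
\end{equation}
extends holomorphically to $\Omega$, and $|\Phi(\theta)|\le3\exp(k\|\operatorname{Re}\theta\|_\infty)$ there.
\end{lemma}

\begin{proof}
Write $\mathbf h=(h_1,\ldots,h_N)^T$, $\mathbf M=\E_*w_\theta\mathbf h\mathbf h^T+\zeta\mathbf I$ and $\mathbf b=\E_*w_\theta V\mathbf h$. The entries of $\mathbf M$ and $\mathbf b$ are entire in $\theta$, and for real $\theta$,
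\[
\Phi(\theta)=\E_*w_\theta V^2-\mathbf b^T\mathbf M^{-1}\mathbf b .
\]
On $\Omega$ the argument of $w_\theta$ is less than $\pi/3$ in absolute value, so $\operatorname{Re}w_\theta\ge|w_\theta|/2$. For $c\in\mathbb C^N$ put $H(c)=\E_*|w_\theta||c^T\mathbf h|^2$. Then
\[
\operatorname{Re}(\bar c^{\,T}\mathbf Mc)\ge H(c)/2+\zeta\|c\|_2^2 .
\]
Thus $\mathbf M$ is invertible on $\Omega$, and the formula for $\Phi$ is holomorphic there.

Now take $c=\mathbf M^{-1}\mathbf b$. By the Cauchy--Schwarz inequality, both $|\bar c^{\,T}\mathbf b|$ and $|c^T\mathbf b|$ are at most $\{H(c)\E_*|w_\theta|\}^{1/2}$. Since $H(c)/2\le|\bar c^{\,T}\mathbf b|$, we get $H(c)\le4\E_*|w_\theta|$, and then $|c^T\mathbf b|\le2\E_*|w_\theta|$. Hence $|\Phi(\theta)|\le3\E_*|w_\theta|$.
\end{proof}

\begin{lemma}\label{lem:ball}
Fix an absolutely continuous distribution $\nu$ on $\R^{km}$, a compact set $\Theta\subset\R^{km}$, a point $\theta^*\in\R^{km}$ and numbers $c_1,\gamma>0$. There is $u>0$ such that
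\[
\nu\{\theta\in\Theta:|\Gamma(\theta)|\le u\}\le\gamma
\]
for every holomorphic $\Gamma$ on $\Omega$ with $|\Gamma(\theta)|\le6\exp(k\|\operatorname{Re}\theta\|_\infty)$ and $|\Gamma(\theta^*)|\ge c_1$.
\end{lemma}

\begin{proof}
Otherwise there are such functions $\Gamma_r$ that violate the claim with $u=1/r$. By Montel's theorem, a subsequence converges uniformly on compact sets to a holomorphic $\Gamma$. Then $|\Gamma(\theta^*)|\ge c_1$, and $\nu\{|\Gamma|\le u\}\ge\gamma$ for every $u>0$. So $\nu\{\Gamma=0\}\ge\gamma$. This is impossible, because the zero set of a nonzero real-analytic function on $\R^{km}$ has Lebesgue measure zero.
\end{proof}

We can now show that a variable which helps additive prediction at one value of $\theta$, however distant, is picked at most values of $\theta$.

\begin{proposition}\label{prop:core}
Fix $k,m$, an absolutely continuous distribution $\nu$ on $\R^{km}$, a point $\theta^*\in\R^{km}$ and $c_1,\gamma>0$. There are $K$ and $C$, depending only on these, with the following property. Suppose that
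\begin{equation}\label{eq:gap}
\cL_B^-(\theta^*)-\cL_{B+2}(\theta^*)\ge2c_1\qquad\text{for all }B>0 .
\end{equation}
Draw $\theta\sim\nu$, and then $n\ge C\log p$ observations from the distribution proportional to $w_\theta P_*$. Then $P(j\in\widehat M_K(V))\ge1-3\gamma$.
\end{proposition}

\begin{proof}
\textit{Constants.} Choose a cube $\Theta=[-M,M]^{km}$ that contains $\theta^*$ and has $\nu(\Theta)\ge1-\gamma$. Put $\bar w=e^{kM}$, so that $w_\theta\le\bar w$ on $\Theta$. Take $u$ from Lemma~\ref{lem:ball}, and set $\zeta=\min(u/9,c_1/3)$ and $\delta=\zeta/(3\bar w)$.

All functions of the form $\cL_B$, $\cL_B^-$ or (\ref{eq:Phi}) take values in $[0,\bar w]$ on $\Theta$. If $\|\theta-\theta'\|_\infty\le d$, then $w_\theta\le e^{kd}w_{\theta'}$, so each of these functions changes by at most $\bar w(e^{kd}-1)$. We can therefore fix a net $\theta^1,\ldots,\theta^N$ of $\Theta$, containing $\theta^*$, such that each function changes by at most $\zeta$ between a point of $\Theta$ and its nearest net point. Define
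\[
B_0=1,\qquad B_{r+1}=\max\bigl\{B_r+2,\ B_r(N\bar w/\zeta)^{1/2},\ m2^{K(B_r,\delta)}\bigr\}.
\]
Let $r_0=\lceil2N\bar w/\zeta\rceil$ and $K=K(B_{r_0},\delta)$. None of these choices depends on $p$ or $P_*$.

\textit{A stable scale.} The sum $\sum_i\{\cL_{B_r}(\theta^i)+\cL^-_{B_r}(\theta^i)\}$ lies in $[0,2N\bar w]$, and each of its terms is nonincreasing in $r$. So there is $r\le r_0$ such that, with $B=B_r$ and $B'=B_{r+1}$,
\begin{equation}\label{eq:stable}
0\le\cL_B-\cL_{B'}\le\zeta,\qquad0\le\cL_B^--\cL_{B'}^-\le\zeta\qquad\text{at every net point}.
\end{equation}
This $r$ depends on $P_*$ but not on the draw of $\theta$.

\textit{Holomorphic approximation.} Let $h_i$ minimize $L_{\theta^i}$ over $\cH_B$, and define $\Phi$ by (\ref{eq:Phi}). Taking $c$ to be the $i$th unit vector gives $\Phi(\theta^i)\le\cL_B(\theta^i)+\zeta$. The minimizing $c$ satisfies $\zeta\|c\|_2^2\le\bar w$, so $\sum_ic_ih_i\in\cH_{B'}$ and $\Phi\ge\cL_{B'}$ on $\Theta$. With (\ref{eq:stable}), this gives $|\Phi-\cL_B|\le\zeta$ and $|\Phi-\cL_{B'}|\le2\zeta$ on the net. Hence $\Phi$ is within $4\zeta$ of both $\cL_B$ and $\cL_{B'}$ throughout $\Theta$. Construct $\Phi^-$ in the same way from $\cH_B^-$, and let $\Gamma=\Phi^--\Phi$.

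Since $\theta^*$ is a net point and $B'\ge B+2$, (\ref{eq:gap}) gives $\Gamma(\theta^*)\ge2c_1-3\zeta\ge c_1$. By Lemmas~\ref{lem:holo} and~\ref{lem:ball}, with probability at least $1-2\gamma$ we have $\theta\in\Theta$ and $|\Gamma(\theta)|>9\zeta$. On $\Theta$ we also have $\Gamma\ge\cL_B^--\cL_B-8\zeta\ge-8\zeta$. So on this event $\Gamma(\theta)>9\zeta$, and therefore
\begin{equation}\label{eq:needed}
\cL_{B'}^-(\theta)-\cL_B(\theta)>\zeta .
\end{equation}

\textit{The sample.} For $h\in\cH_{B_{r_0+1}}$, the function $V-h$ is a linear combination of $V$ and the $mp$ indicators, with coefficients of $\ell_1$ norm at most $1+B_{r_0+1}$. Apply Hoeffding's inequality to the $(mp+1)^2$ products of two of these variables. For a suitable $C$ and $n\ge C\log p$, with probability at least $1-\gamma$, the empirical and population means of $(V-h)^2$ differ by at most $\delta$ for all such $h$.

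Suppose that this holds and that $j$ is not picked in the first $K(B,\delta)\le K$ steps. By Lemma~\ref{lem:boost}, the fit after $K(B,\delta)$ steps lies in $\cH_{B'}^-$, and its population risk exceeds the minimum over $\cH_B$ by at most $3\delta$. The population risk is $L_\theta/\E_*w_\theta$. Thus $\cL_{B'}^-(\theta)-\cL_B(\theta)\le3\delta\bar w=\zeta$, which contradicts (\ref{eq:needed}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:greedy}}

In each case we verify (\ref{eq:gap}) and apply Proposition~\ref{prop:core} with $\gamma/3$. The point $\theta^*$ will range over a finite set, and we take the largest of the resulting constants. For the same reason we may assume that exactly $k$ coordinates are involved.

\textit{Case} (1). Let $A$ be as in (\ref{eq:effect}), and condition on $\omega_i$ for $i\notin A\cup\{j\}$. The contrasts in (\ref{eq:effect}) depend only on these $\omega_i$. So we may fix $a$ and $l\ne l'$ whose contrast $D_0$ has $|D_0|\ge\kappa$.

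Under $P_*$, let each coordinate $i\in A\cup\{j\}$ independently be kept or redrawn from one of $\pi_1,\ldots,\pi_m$, the $m+1$ options being equally likely. The other coordinates and the response are generated as before. Let $J_{ir}$ indicate that coordinate $i$ is redrawn from $\pi_r$. The actual distribution is proportional to $w_\theta P_*$ with $\theta_{ir}=\log\{\omega_{ir}/(1-|\omega_i|)\}$. The distribution $\nu$ of this $\theta$ is absolutely continuous and depends only on $(k,m,\eps)$.

Let $\theta^*$ equal $\log(64km/\kappa^2)$ at the entries $(i,a_i)$, $i\in A$, and at $(j,l)$ and $(j,l')$, and let it be zero elsewhere. Consider the probability distribution proportional to $w_{\theta^*}P_*$. Let $\mathcal C$ be the event that each $i\in A$ is redrawn from $\pi_{a_i}$ and that $j$ is redrawn from $\pi_l$ or $\pi_{l'}$. Then $P(\mathcal C^c)\le\kappa^2/64$.

Let $h$ minimize the risk over $\cH_B^-$, so that $\E(V-h)^2\le1$, and let $\phi=\xi_{jl}-\xi_{jl'}$. Given $\mathcal C$, $\phi$ is a fair sign independent of $X_{-j}$. Thus $\E(h\phi|\mathcal C)=0$ and $\E(V\phi|\mathcal C)=D_0/2$. By the Cauchy--Schwarz inequality on $\mathcal C^c$,
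\[
|\E(V-h)\phi|\ge\frac{63}{64}\cdot\frac\kappa2-\frac\kappa8\ge\frac\kappa4 .
\]
One of $h\pm(\kappa/4)\phi\in\cH_{B+2}$ therefore has a risk smaller by at least $\kappa^2/16$. Since $\E_*w_{\theta^*}\ge1$, (\ref{eq:gap}) holds with $c_1=\kappa^2/32$.

\textit{Case} (2). Condition on $\theta_{il}$ for $i\notin S$, and let $P_*$ be the distribution in which only these coordinates are tilted. Their weight is a function of $X_{-i}$ for each $i\in S$, so (C4) still holds under $P_*$. Put $J_{ir}=\xi_{ir}(X)$ for $i\in S$, and let $\nu$ be uniform on $[-\eps,\eps]^{km}$.

Let $x,x'$ be as in the theorem, with $x_j\in I_l$ and $x_j'\in I_{l'}$. Then $j\in S$, and $l\ne l'$ by (C5). Let $\mathcal C$ be the event that $X_i$ lies in the cell of $x_i$ for each $i\in S\setminus\{j\}$ and that $X_j\in I_l\cup I_{l'}$. By (C4), each cell of an active covariate has conditional probability at least $(m\Lambda)^{-1}$ given any set of other covariates. So $P_*(\mathcal C)\ge2(m\Lambda)^{-k}$.

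Put $d=\kappa/(8\sqrt\Lambda)$ and $c_1=4d^2(m\Lambda)^{-k}$. Let $\theta^*$ be zero at the $k+1$ cells that define $\mathcal C$ and $\log(2c_1)<0$ elsewhere. Then $w_{\theta^*}=1$ on $\mathcal C$ and $w_{\theta^*}\le2c_1$ off $\mathcal C$. Up to a term that does not involve $h$, $L_{\theta^*}(h)$ equals $\E_*w_{\theta^*}(f-h)^2$.

The function $\bar f=f(x)\xi_{jl}+f(x')\xi_{jl'}$ belongs to $\cH_2$, and $|f-\bar f|\le d$ on $\mathcal C$ by (C5). Hence
\[
\E_*w_{\theta^*}(f-\bar f)^2\le d^2P_*(\mathcal C)+2c_1 .
\]
Now let $h$ be any function of $X_{-j}$. Let $p_l,p_{l'}$ be the conditional probabilities of $I_l,I_{l'}$ given $X_{-j}$. By (C4),
\[
p_l\{f(x)-h\}^2+p_{l'}\{f(x')-h\}^2\ge\frac{p_lp_{l'}}{p_l+p_{l'}}\kappa^2\ge(p_l+p_{l'})\frac{\kappa^2}{4\Lambda}.
\]
So $\E_*I_{\mathcal C}(\bar f-h)^2\ge16d^2P_*(\mathcal C)$, and the triangle inequality gives $\E_*I_{\mathcal C}(f-h)^2\ge9d^2P_*(\mathcal C)$. The left side of (\ref{eq:gap}) is thus at least $8d^2P_*(\mathcal C)-2c_1\ge2c_1$.\qed

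\subsection{Proof of Theorem~\ref{thm:score}}

Write $\eps_m=\eps/m$. The following anticoncentration bound is a variant of one used by Kalai and Teng (2008).

\begin{lemma}\label{lem:anti}
Let $D(\omega_1,\ldots,\omega_r)$ be affine in each $\omega_i\in\R^m$. Suppose that $|D|\ge\kappa$ at a point where every $\omega_i$ is a standard unit vector. If the $\omega_i$ are independent and uniform on $[0,\eps_m]^m$, then
\[
\E|D|^{-1/2}\le\kappa^{-1/2}(24/\eps_m)^{r/2}.
\]
\end{lemma}

\begin{proof}
Let $r=1$. If some slope of $D$ is at least $\kappa/3$ in absolute value, integrating over that coordinate gives
\[
\E|D|^{-1/2}\le\Bigl(\frac3\kappa\Bigr)^{1/2}\frac1{\eps_m}\int_{-\eps_m/2}^{\eps_m/2}|u|^{-1/2}\,du=\Bigl(\frac{24}{\kappa\eps_m}\Bigr)^{1/2}.
\]
Otherwise $|D(\omega_1)|\ge\kappa/3$, because $\omega_1$ is within $\ell_1$ distance $2$ of every standard unit vector, and the bound holds again. For general $r$, replace the unit vectors by the random vectors one at a time, and apply the case $r=1$ conditionally at each stage.
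\end{proof}

Below, $\E_\omega$ is the expectation over a fresh pair of observations and its signs, with $\omega$ and the functions $g_j$ held fixed. Given $\omega$, let $F_Y$ be the distribution function of $Y$. On an extended space we may write $Y=F_Y^{-1}(W)$ with $W$ uniform, so that $I(Y\le t)=I\{W\le F_Y(t)\}$.

\smallskip
\textit{Concentration.} Let $\mathcal E$ be the event that, in all $m$ runs,
\begin{enumerate}
\item[(a)] $|\mathbb P_rR_jR_i-\E_\omega R_jR_i|<\lambda$ for all $r\le T$ and all $i,j$, where the residuals are those at the start of round $r$;
\item[(b)] $\sup_t|\mathbb P_{T+1}I(Y\le t)R_j-\E_\omega I(Y\le t)R_j|<\eta$ for all final residuals $R_j$.
\end{enumerate}
Given $\omega$, each batch is independent of the residual functions that are evaluated on it, and $|R_j|\le2$. By Hoeffding's inequality, (a) fails with probability at most $2mTp^2e^{-n_0\lambda^2/32}$.

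For (b), split $R_j$ into its positive and negative parts $R_j^\pm$. The empirical and population means of $I(W\le w)R_j^\pm$ are nondecreasing in $w$, and the latter is $2$-Lipschitz. It therefore suffices that they differ by less than $\eta/4$ on a grid of $[0,1]$ with mesh at most $\eta/8$ and at most $10/\eta$ points. So (b) fails with probability at most $40mp\eta^{-1}e^{-n_0\eta^2/32}$. Since $T\le37\eta^{-4}$ and $\max(m,1/\gamma)\le1/\eta$, the assumed sample size gives $P(\mathcal E^c|\omega)\le\gamma$.

\smallskip
\textit{Every index leaves the pool.} Initially $\E_\omega R_j^2=1$. Truncating $g_j$ cannot increase $|Z_j-g_j|$. On $\mathcal E$, as long as all these second moments are at most one, an update of $g_j$ changes $\E_\omega R_j^2$ by at most
\[
-2\lambda\cdot\lambda+\lambda^2\E_\omega R_i^2\le-\lambda^2 .
\]
By induction they remain at most one, and no index is updated $T$ times. Thus on $\mathcal E$ every index either becomes a reference or is settled.

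\smallskip
\textit{Proof of} (1). Replacing $v$ by $1-v$ if necessary, assume that $v$ is nonincreasing. Then $V=\int_0^1I\{v(Y)>z\}\,dz$ is an average of indicators of left half-lines, and so
\begin{equation}\label{eq:mono}
|\E_\omega VR_j|\le\sup_t|\E_\omega I(Y\le t)R_j| .
\end{equation}
Condition on $\omega_i$ for $i\notin A\cup\{j\}$, and fix $a$ and $l\ne l'$ attaining the maximum in (\ref{eq:effect}). Consider the run for this $l$. The index $j$ becomes a reference with probability at most $\gamma$.

The key observation concerns Step 1. Given the unperturbed vectors $U,U'$ of a pair, the signs $Z_i$ are independent, with means
\[
(1-|\omega_i|)\{\xi_{il}(U)-\xi_{il}(U')\}.
\]
The distribution of $Z$ therefore depends on $\omega$ only through the totals $|\omega_i|$. The same is true of the outcome $\mathcal D$ of Step 2, which uses only the vectors $Z$ and independent coins.

Put $u=\omega_{jl}$ and $\sigma=\omega_{jl}+\omega_{jl'}$. Let $\mathcal G$ be generated by $\sigma$ and all entries of $\omega$ other than these two. The totals are $\mathcal G$-measurable. Hence, given $\mathcal G$ and $\mathcal D$, the variable $u$ is uniform on an interval of length $\ell(\sigma)=\eps_m-|\sigma-\eps_m|$.

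Suppose that $j$ is settled. Then $g_j$ involves only coordinates of $Z$ that are references, and so it does not involve $Z_j$. With $\mathcal G$ and $\mathcal D$ fixed, consider
\[
\Psi(u)=\E_\omega VR_j=\E_\omega V\xi_{jl}(X)-\E_\omega V\cdot\E_\omega\xi_{jl}(X)-\E_\omega Vg_j(Z).
\]
The distribution of $(X,Y)$ is affine in $u$, and that of $X'_{-j}$ does not depend on $u$. So the first and last terms are affine in $u$. In the middle term, $\E_\omega\xi_{jl}(X)$ has slope one. The slope $D$ of $\E_\omega V$ is the difference between the means of $f$ when $X_j$ is redrawn from $\pi_l$ and from $\pi_{l'}$. Thus $\Psi$ is a quadratic with leading coefficient $-D$, whatever function $g_j$ was constructed.

If $|\Psi(u)|<4\eta$, then $u$ is within $2(\eta/|D|)^{1/2}$ of one of the two complex roots of $\Psi$. Consequently
\[
P\bigl(j\text{ is settled},\ |\Psi|<4\eta\bigm|\mathcal G,\mathcal D\bigr)\le8(\eta/|D|)^{1/2}/\ell(\sigma).
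\]
The density of $\sigma$ is $\ell/\eps_m^2$ on $[0,2\eps_m]$, so $\E\{1/\ell(\sigma)\}=2/\eps_m$. The slope $D$ does not depend on $\omega_j$. It is affine in each $\omega_i$, $i\in A$, and it equals the chosen contrast when each $\omega_i$ is the unit vector with label $a_i$. By Lemma~\ref{lem:anti},
\[
P(j\text{ is settled},\ |\Psi|<4\eta)\le\frac{16}{\eps_m}\Bigl(\frac\eta\kappa\Bigr)^{1/2}\Bigl(\frac{24}{\eps_m}\Bigr)^{(k-1)/2}\le\gamma .
\]
On $\mathcal E$, a settled $j$ with $|\Psi|\ge4\eta$ is retained, by (\ref{eq:mono}) and (b). Adding the three failure probabilities proves (1).

\smallskip
\textit{Proof of} (2). Fix a run and a round, and condition on $\omega$ and the earlier rounds. Call an index $j$ in the pool \emph{heavy} if $\E_\omega R_j^2\le1$ and $\sup_t|\E_\omega I(Y\le t)R_j|>2\eta$. Join two heavy indices by an edge if $|\E_\omega R_iR_j|\ge3\lambda=\eta^2/2$.

We first bound the independence number of this graph. Rounding $F_Y(t)$ down to a multiple of $\eta/2$ shows that each heavy $j$ satisfies $|\E_\omega I(W\le w)R_j|\ge\eta$ for one of at most $2/\eta$ values of $w$. Suppose that $N$ pairwise nonadjacent heavy indices share the same $w$. With suitable signs, the Cauchy--Schwarz inequality gives
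\[
N^2\eta^2\le\E_\omega\Bigl(\sum_j\pm R_j\Bigr)^2\le N+N^2\eta^2/2 .
\]
So $N\le2/\eta^2$, and the independence number is at most $4/\eta^3$.

The Caro--Wei inequality states that in a graph with degrees $d_j$, the sum $\sum_j(1+d_j)^{-1}$ is at most the independence number [see Alon and Spencer (2016)]. On $\mathcal E$, an index that is settled in this round and later retained is heavy, and neither it nor any neighbor becomes a reference in this round. The expected number of heavy indices with the latter property is
\[
\sum_j(1-\gamma/T)^{1+d_j}\le\frac T\gamma\sum_j\frac1{1+d_j}\le\frac{4T}{\gamma\eta^3}.
\]
Summing over rounds and runs, and using $\eta\le\gamma^2/(576m^2)$ and $m\ge2$, we obtain
\[
\E\bigl(|\widetilde M|I_{\mathcal E}\bigr)\le\frac{4mT^2}{\gamma\eta^3}\le\frac{5476\,m}{\gamma\eta^{11}}\le5\gamma\eta^{-12}.
\]
Markov's inequality now gives (2).

\smallskip
\textit{Proof of} (3). Store the values of every $R_j$ on all pairs. One run makes at most $pT$ updates of cost $O(n)$ and at most $p^2$ comparisons of cost $O(n_0)$. Once the responses are sorted, Step 3 costs $O(pn_0)$.\qed

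\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:quant} and Theorem~\ref{thm:greedy}, the union $\widehat M$ of the lists for $t\in\cT$ has bounded size and contains $M_\alpha$ with probability at least $1-\gamma/2$. It is computed from $O(\log p)$ observations in $O(p\log p)$ operations.

Let $\rho_\alpha(z)=z\{\alpha-I(z<0)\}$. For a bounded function $g$, define the excess risk
\[
\mathcal R(g)=\E_\omega\{\rho_\alpha(Y-g(X))-\rho_\alpha(Y-q(X))\}=\E_\omega\int_{q(X)}^{g(X)}\{F(t|X)-\alpha\}\,dt .
\]
The integral lies between $0$ and $|g(X)-q(X)|$. By (C3), it is at least $c_0\Delta^2/128$ when $|g(X)-q(X)|\ge\Delta/8$.

With probability at least $1-\gamma/4$, all $\omega_{il}$ with $i\in M_\alpha$ are at least $w_0=\gamma\eps_m/(4sm)$. Suppose that this holds and that $g$ does not depend on some $j\in M_\alpha$. The other active covariates fall in the cells $a$ of (\ref{eq:cells}) with probability at least $w_0^{s-1}$. Given such a value of $X_{-j}$, the number $g$ is at distance at least $\Delta/8$ from $q$ throughout one of the cells $I_l,I_{l'}$. That cell has conditional probability at least $w_0$. Hence $\mathcal R(g)\ge(s+1)\beta$, where $\beta=w_0^sc_0\Delta^2/\{128(s+1)\}$.

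For each $A\subset\widehat M$ with $|A|\le s$, choose a finite class $\mathcal Q_A$ of step functions of $x_A$, bounded by $b$, that approximates within $\beta/4$ every function of $x_A$ obeying the bounds in (C1). The total number of functions is bounded by a constant. On a fresh sample, select the $A$ that minimizes
\[
\min_{g\in\mathcal Q_A}\ \text{average of }\{\rho_\alpha(Y-g(X))-\rho_\alpha(Y)\}\ +\ \beta|A| .
\]
The summands are bounded by $b$. So a sample of constant size makes all averages accurate within $\beta/4$, with probability at least $1-\gamma/4$. After subtracting a common constant, the criterion is then at most $(|M_\alpha|+1/2)\beta$ at $A=M_\alpha$. It is at least $(|M_\alpha|+3/4)\beta$ both at proper supersets of $M_\alpha$ and at sets that omit an active variable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:junta}]
Code $Y$ by $0$ and $1$. Every relevant variable belongs to $M_Y(s,1)$. Theorem~\ref{thm:score} with $\gamma=\delta/(6s+4)$ gives, with probability at least $1-\delta/2$, a list of $2^{O(s)}$ variables that contains them all. The list has $2^{O(s^2)}$ subsets of size at most $s$, each supporting at most $2^{2^s}$ Boolean functions. By a union bound, on a fresh sample of size $O(2^s)$, with probability at least $1-\delta/2$ every such function that fits the sample has error probability at most $\delta$. We find one by trying each subset and filling in its truth table.
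\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surv}]
We have $P(Y^*>t|X=x)=G(t)\{1-F(t|x)\}$. So the contrasts found in Lemma~\ref{lem:quant} are multiplied by $G(t)\ge G(b)$. Apply Theorems~\ref{thm:greedy} and~\ref{thm:score} to the response $Y^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sq}]
Condition on the perturbation and on the coins of the procedure. The $X_j$ are then independent, with means $\mu_j$ satisfying $|\mu_j|\le\eps$. The functions $e_A=\prod_{j\in A}(X_j-\mu_j)(1-\mu_j^2)^{-1/2}$ are orthonormal. We have $Y=\sum_{A\subset S}c_Ae_A$ with $\sum_Ac_A^2=1$ and $|c_A|\le\eps^{s-|A|}$.

Write a query as $\phi_0(X)+Y\phi_1(X)$, where $|\phi_1|\le1$. Answer $\E\phi_0$ whenever this is valid, and give the true value otherwise. The error of the answer $\E\phi_0$ is $\sum_Ac_A\E\phi_1e_A$. The terms with $|A|\le s/2$ contribute at most $(2^s\eps^s)^{1/2}\le\tau/2$. The square of the remaining sum is at most
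\[
\sum_{A\subset S,\ |A|>s/2}(\E\phi_1e_A)^2 .
\]
Its mean over $S$ is at most $(s/p)^{s/2}$, because $P(A\subset S)\le(s/p)^{|A|}$. So for a fixed query, the answer $\E\phi_0$ is invalid with probability at most $4\tau^{-2}(s/p)^{s/2}$.

Take a union bound along the sequence of queries generated by these answers. If all are valid, the procedure returns a list that does not depend on $S$. A fixed list of at most $p/2$ indices contains $S$ with probability at most $2^{-s}$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}\small
\item Alon, N. and Spencer, J. H. (2016). \textit{The Probabilistic Method}, 4th ed. Wiley.
\item Azadkia, M. and Chatterjee, S. (2021). A simple measure of conditional dependence. \textit{Ann. Statist.} \textbf{49} 3070--3102.
\item Blum, A., Furst, M., Jackson, J., Kearns, M., Mansour, Y. and Rudich, S. (1994). Weakly learning DNF and characterizing statistical query learning using Fourier analysis. In \textit{Proc. 26th STOC} 253--262.
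\item B\"uhlmann, P. (2006). Boosting for high-dimensional linear models. \textit{Ann. Statist.} \textbf{34} 559--583.
\item B\"uhlmann, P., Kalisch, M. and Maathuis, M. H. (2010). Variable selection in high-dimensional linear models: Partially faithful distributions and the PC-simple algorithm. \textit{Biometrika} \textbf{97} 261--278.
\item Chandrasekaran, G. and Klivans, A. R. (2025). Learning juntas under Markov random fields. arXiv:2506.00764.
\item Chatterjee, A., Niu, Z. and Bhattacharya, B. B. (2026). Conditional mean independence, global sensitivity analysis, and variable screening using nearest neighbor graphs. arXiv:2607.04692.
\item Cornacchia, E., Mikulincer, D. and Mossel, E. (2025). Low-dimensional functions are efficiently learnable under randomly biased distributions. arXiv:2502.06443.
\item Fan, J., Feng, Y. and Song, R. (2011). Nonparametric independence screening in sparse ultra-high-dimensional additive models. \textit{J. Amer. Statist. Assoc.} \textbf{106} 544--557.
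\item Fan, J. and Lv, J. (2008). Sure independence screening for ultrahigh dimensional feature space. \textit{J. Roy. Statist. Soc. Ser. B} \textbf{70} 849--911.
\item Frieze, A. and Kannan, R. (1999). Quick approximation to matrices and applications. \textit{Combinatorica} \textbf{19} 175--220.
\item Golden, K. and Papanicolaou, G. (1983). Bounds for effective parameters of heterogeneous media by analytic continuation. \textit{Comm. Math. Phys.} \textbf{90} 473--491.
\item He, X., Wang, L. and Hong, H. G. (2013). Quantile-adaptive model-free variable screening for high-dimensional heterogeneous data. \textit{Ann. Statist.} \textbf{41} 342--369.
\item Jones, L. K. (1987). On a conjecture of Huber concerning the convergence of projection pursuit regression. \textit{Ann. Statist.} \textbf{15} 880--882.
\item Kalai, A. T., Samorodnitsky, A. and Teng, S.-H. (2009). Learning and smoothed analysis. In \textit{Proc. 50th FOCS} 395--404.
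\item Kalai, A. T. and Teng, S.-H. (2008). Decision trees are PAC-learnable from most product distributions: A smoothed analysis. arXiv:0812.0933.
\item Kearns, M. (1998). Efficient noise-tolerant learning from statistical queries. \textit{J. ACM} \textbf{45} 983--1006.
\item Li, R., Zhong, W. and Zhu, L. (2012). Feature screening via distance correlation learning. \textit{J. Amer. Statist. Assoc.} \textbf{107} 1129--1139.
\item Meek, C. (1995). Strong completeness and faithfulness in Bayesian networks. In \textit{Proc. 11th UAI} 411--418.
\item Mossel, E., O'Donnell, R. and Servedio, R. A. (2004). Learning functions of $k$ relevant variables. \textit{J. Comput. System Sci.} \textbf{69} 421--434.
\item Spielman, D. A. and Teng, S.-H. (2004). Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. \textit{J. ACM} \textbf{51} 385--463.
\item Uhler, C., Raskutti, G., B\"uhlmann, P. and Yu, B. (2013). Geometry of the faithfulness assumption in causal inference. \textit{Ann. Statist.} \textbf{41} 436--463.
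\item Vardi, G. (2026). Hardness of learning juntas and decision trees from subexponential LWE. arXiv:2611.41514.
\item Wang, H. (2009). Forward regression for ultra-high dimensional variable screening. \textit{J. Amer. Statist. Assoc.} \textbf{104} 1512--1524.
\item Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \textit{J. Roy. Statist. Soc. Ser. B} \textbf{76} 217--242.
\item Zhang, N., Jiang, W. and Lan, Y. (2018). On the sure screening properties of iteratively sure independence screening algorithms. arXiv:1812.01367.
\item Zhang, T. and Yu, B. (2005). Boosting with early stopping: Convergence and consistency. \textit{Ann. Statist.} \textbf{33} 1538--1579.
\item Zhu, L.-P., Li, L., Li, R. and Zhu, L.-X. (2011). Model-free feature screening for ultrahigh-dimensional data. \textit{J. Amer. Statist. Assoc.} \textbf{106} 1464--1475.
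\end{list}

\end{document}
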